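\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definitn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
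\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Second-Order Optimal Space-Time Block Codes\\ of Minimum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every large $n$, we construct a single $n\times n$ linear space-time
block code which works close to mutual information on all channels and at
all rates $R$ of at least three bits per antenna. The code is a sublattice
of an order in a division algebra and has a non-vanishing determinant.
With spherical shaping and lattice decoding, its word error probability is
at most $\epsilon$ on every channel whose mutual information exceeds $R$
by $Q^{-1}(\epsilon)+o(1)$ nats. This gap is the total for all $n$
antennas, whereas earlier guarantees at this delay left a gap of order
$n\log n$. The exact form of our bound matches, up to second order, the
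converse that holds for arbitrary codebooks. Neither a shorter delay nor
cubic shaping allows such a result.
\end{abstract}

\section{Introduction}

A transmitter with $n$ antennas which does not know its channel needs one
code that is good for many channel matrices. The rank and determinant
criteria \cite{TSC} turned this requirement into a problem about
matrices, and division algebras \cite{SRS} supplied solutions. The Golden
code \cite{Golden} and the perfect codes of Oggier, Rekaya, Belfiore and
Viterbo \cite{ORBV} are linear, have full rate and delay $n$, and keep
their minimum determinant bounded away from zero as the constellation
grows. They were extended to all $n$ in \cite{ESK}, and denser lattices
were obtained from maximal orders in \cite{VHLR}.

A non-vanishing determinant implies the optimal diversity-multiplexing
tradeoff for every fading law \cite{Elia,TV}. That statement ignores any
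rate loss which depends only on $n$, and the known bounds on this loss are
large. At delay $n$, the minimum distance argument gives a gap to mutual
information of order $n\log n$. Ordentlich and Erez \cite{OE} combine a
perfect code with long outer codes and a simple receiver, and also obtain
a gap that grows at least like $n\log n$. Luzzi and Vehkalahti \cite{LV}
code over many blocks, with a gap that grows with $n$. Campello, Ling and
Belfiore \cite{CLB} remove the gap with algebraic lattices, by fixing $n$
and letting the delay tend to infinity. Unstructured random codebooks,
drawn afresh for each rate, are also universal at long delays \cite{RV}.
Their second-order behavior on the Rayleigh channel, when the delay is
proportional to $n$, is studied in \cite{HCP}. Finally, lattices attain
the optimal second-order term on a single Gaussian channel without power
constraint \cite{IZF}.

These works leave open what it costs to ask for the structure of
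\cite{ORBV}, that is, one $n\times n$ lattice for all channels and all
spectral efficiencies. We show that for large $n$ the cost is nil, up to
second order. Our codes have the following three properties.
\begin{itemize}
\item They are linear in $n^2$ QAM symbols, have delay $n$, and have a
non-vanishing determinant.
\item Their gap to mutual information is bounded independently of the
channel, the rate and the number of antennas.
\item At a fixed mutual information per antenna, their worst-case gap
equals, up to $o(1)$, the gap of the best unstructured code of the same
length on the additive white Gaussian noise (AWGN) channel.
\end{itemize}
The result is asymptotic in $n$ and the construction is randomized. We
make no claim about decoding complexity.

We borrow from \cite{CLB} the plan of taking a random sublattice of an
order, and of using units to reduce the set of channels to a compact one.
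In \cite{CLB} that set is fixed while the delay grows, so a first moment
bound suffices. Here we face $n^{O(n^2)}$ different channels, while the
first moment at constant gap leaves a margin of only $e^{O(n)}$. Two
further steps are needed. We prove that a suitable maximal order contains
no dense sublattice, however it is faded. The reverse Minkowski theorem
\cite{RSD} then lets us pass to a sublattice while losing little of the
minimum determinant. We next control the faded versions of this sublattice
through moments of very high order, with a linear independence argument
in the spirit of \cite{ZP}.

Section \ref{sec:problem} gives the design criteria and the main theorem.
Section \ref{sec:algebra} studies the maximal order. The lattice is built
in Section \ref{sec:lattice}, its shaping is analyzed in Section
\ref{sec:shaping}, and its error probability in Section \ref{sec:error}.
Section \ref{sec:necessity} shows which constraints are forced. The
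arithmetic background and one proof are placed in the appendices.

\section{Problem statement}\label{sec:problem}

The channel is
\[
Y=HX+W,
\]
where $X\in M_n(\CC)$ is the codeword, $W$ has independent
$\mathcal{CN}(0,1)$ entries, and $H$ is a matrix with $n$ columns and any
number of rows, known to the receiver only. The signal-to-noise ratio is
absorbed in $H$.

Put $m=n^2$. We view $M_n(\CC)$ as $\RR^{2m}$, with scalar product
$\langle X,X'\rangle=\operatorname{Re}\Tr(X'X^\dagger)$ and norm
$\|\cdot\|$. The volume of a lattice is that of a fundamental domain in
its real span. We write
\[
\B(\beta)=\{X:\|X\|^2\le\beta m\},\qquad \B=\B(1),\qquad
\G=\{H\in M_n(\CC):|\det H|=1\}.
\]
The power constraint is $X\in\B$. By Stirling's formula, the volume of
$\B$ is
\begin{equation}\label{eq:V}
V=\frac{(\pi m)^m}{m!}=\frac{(\pi e)^m}{\omega},\qquad
\mbox{where}\quad 1\le\omega=\frac{m!\,e^m}{m^m}\le3n .
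\end{equation}
All asymptotics are for $n\to\infty$, and $n$ is assumed larger than an
absolute constant. The Gaussian tail function is denoted by $Q$.

{\bf One lattice for all rates.}
Let $L\subset M_n(\CC)$ be a $\ZZ[i]$--lattice of full rank and volume
$V$. To send $b$ bits we use
\[
L_b=2^{-b/2m}L,\qquad \Cc_b=L_b\cap\B .
\]
The nominal rate is $R=(b/n)\ln2$ nats per channel use. There is no
dither and no outer code. As in \cite{ORBV}, $L$ has a {\em non-vanishing
determinant} if $|\det X|$ is bounded below on $L\setminus\{0\}$.

{\bf Lattice decoding.}
The receiver uses the regularized lattice decoder of \cite{GCD}, which
minimizes $\|Y-HX'\|^2+\|X'\|^2$ over all $X'\in L_b$. We denote by
$P_e(b,H)$ its error probability when $X$ is uniform on $\Cc_b$, ties
being counted as errors.

{\bf Gap to mutual information.}
For $H\ne0$ we set
\[
I(H)=\ln\det(I_n+H^\dagger H),\qquad
v(H)=1-\Big(\frac1n\Tr\,(I_n+H^\dagger H)^{-1}\Big)^2 .
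\]
The arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:v}
0<v(H)\le1-e^{-2I(H)/n}<1 .
\end{equation}

\begin{definitn}
A sequence of lattices $L\subset M_n(\CC)$ as above is {\em second-order
optimal} if each has a non-vanishing determinant, and if there are numbers
$\delta_n\to0$ such that, for all integers $b\ge3m$ and all $H\neq0$,
\[
\big|\,2^{-b}|\Cc_b|-1\big|\le\delta_n,\qquad
P_e(b,H)\le Q\left(\frac{I(H)-R-\delta_n}{\sqrt{v(H)}}\right)+\delta_n .
\]
\end{definitn}

\begin{thm}\label{thm:main}
There is a second-order optimal sequence of lattices, defined for all
large $n$, with $|\det X|^{2/n}\ge(\ln n)^{-3}$ for every nonzero $X\in L$.
\end{thm}

The first corollary justifies the name.

\begin{cor}\label{cor:optimal}
Fix $c>3\ln2$ and $0<\epsilon<1/2$. Among all codebooks in $\B$, linear or
not, whose average error probability is at most $\epsilon$ on every
channel with $I(H)\ge nc$, the largest rate is
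\[
nc-\sqrt{1-e^{-2c}}\;Q^{-1}(\epsilon)+o(1).
\]
It is attained by the codes $\Cc_b$ of Theorem \ref{thm:main}, under
lattice decoding.
\end{cor}

The second follows at once from Theorem \ref{thm:main} and (\ref{eq:v}).

\begin{cor}
Let $H$ be random, with any law. For all $b\ge3m$ and $g\ge\delta_n$, the
error probability of $\Cc_b$ is at most
$\Pr\{I(H)<R+g\}+Q(g)+2\delta_n$.
\end{cor}

\begin{example}\rm
Take $\epsilon=10^{-3}$. For large $n$, a total gap of $4.5$ bits per
channel use is enough on all channels. If there is a single receive
antenna, then $v(H)\le2/n$, and the same code reaches this error
probability with a gap that tends to zero.
\end{example}

\section{Maximal orders under fading}\label{sec:algebra}

\subsection{The algebra}

We refer to \cite{Reiner} for the facts on orders used here. Let
$F=\QQ(i)$, and let $\A$ be the central simple $F$--algebra of degree $n$
with Hasse invariants $1/n$ at $2+i$, $-1/n$ at $2-i$, and $0$ elsewhere.
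It is a division algebra. The polynomial $x^n-5$ is Eisenstein at both
primes, so the field $K=F(u)$, $u^n=5$, splits $\A$ and embeds in it. Let
$\Lambda$ be a maximal order of $\A$ containing the ring of integers
$\Oc_K$. We identify $\A\otimes_F\CC$ with $M_n(\CC)$ in such a way that
\begin{equation}\label{eq:u}
u=5^{1/n}\operatorname{diag}(1,\zeta,\ldots,\zeta^{n-1}),\qquad
\zeta=e^{2\pi i/n}.
\end{equation}

The determinant of a nonzero $X\in\Lambda$ is a nonzero Gaussian integer.
Hence
\begin{equation}\label{eq:min}
\|HX\|^2\ge n|\det X|^{2/n}\ge n\qquad(H\in\G,\ 0\ne X\in\Lambda).
\end{equation}
Let $\Lambda^\#=\{X\in\A:\Tr(X\Lambda)\subseteq\ZZ[i]\}$. The formulas for
the discriminant and the different of a maximal order give
\begin{equation}\label{eq:disc}
\vol(\Lambda)=5^{n(n-1)},\qquad 5\Lambda^\#\subseteq\Lambda .
\end{equation}
Hey's formula (see \cite{BR}) states that the sum of
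$[\Lambda:\mathfrak a]^{-s}$ over the nonzero left ideals $\mathfrak a$ is
\[
\prod_{j=0}^{n-1}\zeta_F(ns-j)\prod_{j=1}^{n-1}(1-5^{j-ns})^2 ,
\]
where $\zeta_F$ is the Dedekind zeta function. At $s=2$ this is at most
$2$. Thus $\Lambda$ has at most $2J^2$ left ideals of index at most $J$.

\subsection{No faded sublattice is dense}

Inequality (\ref{eq:min}) concerns sublattices of rank one. We extend it
to all ranks.

\begin{prop}\label{prop:stable}
For every $H\in\G$ and every additive subgroup $M\subseteq\Lambda$ of rank
$j$, we have $\vol(HM)\ge5^{-j}$. The same holds for the transposed order
$\Lambda^T$.
\end{prop}

After an extension of scalars, $H\Lambda$ is close to a tensor product of
two semistable lattices of rank $n$. The general estimates for such
products \cite{BC} lose a factor of order $\sqrt n$ per dimension, which
is too much for us. We avoid this loss because $u$ is a multiple of a
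unitary matrix.

Fix $H\in\G$. For a $\QQ$--subspace $U$ of $\A$, put
$\varphi(U)=\ln\vol(H(\Lambda\cap U))$, with $\varphi(0)=0$. Dimensions
are over $\QQ$. The next lemma is proved in Appendix \ref{app:proof}.

\begin{lemma}\label{lem:Ksub}
If $UK=U$, then $\varphi(U)\ge-\frac{\ln5}{n}\dim U$.
\end{lemma}

\begin{IEEEproof}[Proof of Proposition \ref{prop:stable}]
The function $\varphi$ is submodular, that is,
$\varphi(U+U')+\varphi(U\cap U')\le\varphi(U)+\varphi(U')$, and only
finitely many subspaces have $\varphi$ below a given bound
\cite{Grayson}. Both properties pass to
\[
\psi(U)=\frac1n\sum_{l=0}^{n-1}\varphi(Uu^l).
\]
Since $u^n=5$ and $i\Lambda=\Lambda$, we have $\psi(Uu)=\psi(iU)=\psi(U)$.
By (\ref{eq:u}), right multiplication by $u^l$ multiplies all lengths by
$5^{l/n}$, and it maps $\Lambda\cap U$ into $\Lambda\cap Uu^l$. Therefore
\[
\psi(U)\le\varphi(U)+\tfrac12\ln5\cdot\dim U .
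\]
The ratio $\psi(U)/\dim U$ attains a minimum over nonzero $U$. By
submodularity, the sum of two minimizers is a minimizer, so there is a
largest one, $U_0$. Being unique, it is stable under $i$ and $u$. Thus
$U_0K=U_0$ and $\psi(U_0)=\varphi(U_0)$. For every $U\ne0$, Lemma
\ref{lem:Ksub} now gives
\[
\frac{\varphi(U)}{\dim U}\ge\frac{\varphi(U_0)}{\dim U_0}-\frac{\ln5}{2}
\ge-\ln5 .
\]
Taking $U=\QQ M$ proves the first claim. The proof, Lemma \ref{lem:Ksub}
included, uses only that $\Lambda$ is an order in a division algebra,
contains $\Oc_K$, and satisfies (\ref{eq:u}) and (\ref{eq:disc}). All of
this remains true for $\Lambda^T$.
\end{IEEEproof}

\subsection{Gaussian sums}

We use two results on a lattice $\Gamma\subset\RR^{2m}$ and its dual
$\Gamma^*$. The reverse Minkowski theorem \cite[Thm.~1.2]{RSD} says that if
all sublattices of $\Gamma$ have volume at least $1$, then
\[
\sum_{x\in\Gamma}e^{-\pi t_0^2\|x\|^2}\le\frac32,\qquad t_0=10(\ln2m+2).
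\]
The transference theorem \cite{Ban} says that the covering radius of
$\Gamma$, times the length of a shortest nonzero vector of $\Gamma^*$, is
at most $m$. Put $s_n=625t_0^2/\pi+3=O(\ln^2n)$.

\begin{lemma}\label{lem:flat}
Let $H\in\G$.
\begin{enumerate}
\item[(i)] For $s\ge s_n$, the sum of $e^{-\pi^2s\|Y\|^2}$ over the nonzero
$Y\in(H\Lambda)^*$ is at most $e^{-n}$.
\item[(ii)] If $a^2s_n\le\beta$, then every translate of $aH\Lambda$ has at
most $6n\beta^mV/\vol(a\Lambda)$ points in $\B(\beta)$.
\item[(iii)] The covering radius of $H\Lambda$ is at most $5n^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We have $(H\Lambda)^*=(\Lambda^\#H^{-1})^\dagger$. By (\ref{eq:disc}),
complex conjugation maps this lattice isometrically into
$\frac15(H^{-1})^T\Lambda^T$. So its nonzero vectors satisfy
$\|Y\|^2\ge n/25$, which gives (iii). By Proposition \ref{prop:stable},
all sublattices of $25(H\Lambda)^*$ have volume at least $1$. The sum in
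(i) is therefore at most $\frac12e^{-3\pi^2n/25}\le e^{-n}$. For (ii),
bound the indicator of $\B(\beta)$ by $e^{m-\|X\|^2/\beta}$. By Poisson
summation and (i), the sum of this function over the translate is at most
$2(\pi e\beta)^m/\vol(a\Lambda)$, and we apply (\ref{eq:V}).
\end{IEEEproof}

\begin{remark}\rm
Proposition \ref{prop:stable} already says something about $\Lambda$
itself. The same argument bounds the sum of $e^{-\|X\|^2/4}$ over the
nonzero $X\in aH\Lambda$ by $e^{-n}$, for some $a=O(\ln n)$ and all
$H\in\G$. Without power constraint, the maximal order is thus reliable on
every channel within $2n\ln\ln n+O(n)$ nats of the limit given by its
volume.
\end{remark}

\subsection{A finite list of channels}

Fix a prime $p\equiv3$ (mod 4) with $n\le p\le2n$, and put $q=p^2$. Then
$\Lambda/p\Lambda$ is a vector space of dimension $m$ over
$\ZZ[i]/(p)=\FF_q$.

\begin{lemma}\label{lem:net}
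There is a set $\Hc\subset\G$ with $|\Hc|\le n^{19m}$ having the following
property. For every $H\in\G$, there are $H_0\in\Hc$ and a unit $\gamma$ of
$\Lambda$, with $\gamma\equiv1$ (mod $p\Lambda$), such that
\[
\|H_0\gamma X\|^2\le(1+1/m)\|HX\|^2\qquad\mbox{for all }X .
\]
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:flat}(iii) there is $Y\in\Lambda$ with
$HY=n^4(I_n+D)$ and $\|D\|\le\eta=5n^{-5/2}$. Then $Y$ is invertible and
$|\det Y|^{1/n}\le n^4(1+\eta)$. The matrix
$H_Y=|\det Y|^{1/n}Y^{-1}$ lies in $\G$, and
\[
\|H_YX\|\le\frac{1+\eta}{1-\eta}\|HX\|\le(1+1/m)^{1/2}\|HX\| .
\]
The left ideal $\Lambda Y$ has index $|\det Y|^{2n}\le(2n^4)^{2m}$, so
there are at most $2(2n^4)^{4m}$ possibilities for it. Its generators
differ by units on the left. They fall into at most
$|\Lambda/p\Lambda|=q^m$ orbits under the units congruent to $1$ modulo
$p\Lambda$. Choose one $Y_0$ in each orbit, and let $\Hc$ consist of the
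matrices $H_{Y_0}$. If $Y=\gamma^{-1}Y_0$, then $H_Y=H_{Y_0}\gamma$.
Finally, $2(2n^4)^{4m}q^m\le n^{19m}$.
\end{IEEEproof}

\subsection{Summary of our approach}

The remaining steps are as follows.
\begin{enumerate}
\item We take a random sublattice of $\Lambda$ of index about
$(\ln n)^{3m}$. This is large enough for Lemma \ref{lem:flat} to apply,
and small enough for the minimum distance to stay large.
\item We show that on each channel of $\Hc$, the sublattice has the
distance spectrum of a random lattice, except with probability
$n^{-20m}$.
\item We show that a codeword behaves like a uniform point of $\B$, for
the statistics seen by the decoder.
\item We bound the error probability by a union bound, truncated at the
typical norm of the noise.
\end{enumerate}

\section{The lattice construction}\label{sec:lattice}

\subsection{A random sublattice}

Put $t=\ln^3n$ and $k=\lceil m\ln t/\ln q\rceil$. Let
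$\Phi:\Lambda/p\Lambda\to\FF_q^k$ be a uniformly random linear map, and set
\[
L'=\{X\in\Lambda:\Phi(X\bmod p\Lambda)=0\},\qquad L=\sigma L',\qquad
\mbox{where}\quad\sigma^{2m}q^k\vol(\Lambda)=V .
\]
The map $\Phi$ is onto with probability $1-o(1)$, and then $\vol(L)=V$. By
(\ref{eq:V}) and (\ref{eq:disc}), $\sigma^2t$ tends to $\pi e/5$. Hence
\begin{equation}\label{eq:sigma}
1/t\le\sigma^2\le2/t .
\end{equation}
Note that $\gamma L'=L'$ for every unit $\gamma\equiv1$ (mod $p\Lambda$).

If $j$ elements of $\Lambda$ are linearly independent modulo $p\Lambda$,
they all lie in $L'$ with probability $q^{-kj}$. This gives the following
bound.

\begin{lemma}\label{lem:moment}
Let $\Sc\subset\Lambda$ be a finite set with at most $\alpha$ points in
each coset of $p\Lambda$. For every integer $r\ge1$,
\[
\EE\,|\Sc\cap L'|^r\le\big(q^{-k}|\Sc|+q^r\alpha\big)^r .
\]
\end{lemma}
\begin{IEEEproof}
The left side is the sum of $q^{-kj}$ over the $r$--tuples of elements of
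$\Sc$, where $j$ is the rank of the tuple modulo $p\Lambda$. Choose the
entries one at a time. At each step, at most $q^r\alpha$ choices keep the
rank, and at most $|\Sc|$ choices raise it by one.
\end{IEEEproof}

\subsection{The distance spectrum}

A random lattice of volume $V$ has on average $\beta^m$ nonzero points in
$\B(\beta)$. Up to a small factor, all faded versions of $L$ obey this
law simultaneously. Put $\lambda=\exp(900\ln^2n)$.

\begin{thm}\label{thm:spectrum}
With probability $1-o(1)$, the following hold for every $H\in\G$.
\begin{enumerate}
\item[(a)] Every nonzero $X\in L$ has $|\det X|^{2/n}\ge1/t$ and
$\|HX\|^2\ge n/t$.
\item[(b)] $|HL\cap\B(0.9)|\le\lambda$.
\item[(c)] $|HL\cap\B(\beta)|\le\lambda\beta^m$ for every $\beta\ge1.1$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Part (a) follows from (\ref{eq:min}) and (\ref{eq:sigma}). For $H\in\G$
and $\beta\ge0.9$, let
$\Sc(H,\beta)=\{X\in\Lambda:\sigma HX\in\B(\beta)\}$. Since
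$\sigma^2s_n\to0$, Lemma \ref{lem:flat}(ii) gives
\begin{equation}\label{eq:mean}
q^{-k}|\Sc(H,\beta)|\le6n\beta^m .
\end{equation}
Two points in a coset of $p\sigma H\Lambda$ are at distance at least
$p\sigma\sqrt n\ge n^{3/2}t^{-1/2}$, while $\B(\beta)$ has radius
$n\sqrt\beta$. So the number $\alpha$ of points of $\Sc(H,\beta)$ in a
coset of $p\Lambda$ is at most $1$ when $\beta\le1$. By comparing volumes,
it satisfies
\begin{equation}\label{eq:alpha}
\alpha\le\big(1+2\sqrt{\beta t/n}\big)^{2m}\le(0.92\beta)^m
\qquad\mbox{when }\beta\ge1.1 .
\end{equation}

We prove (b). Let $H_0\in\Hc$, $\Sc=\Sc(H_0,0.95)$ and
$r=\lceil400\ln n\rceil$. By (\ref{eq:mean}), $q^{-k}|\Sc|\le e^{-m/20}$.
The probability that $\Sc\cap L'$ contains $r$ elements independent modulo
$p\Lambda$ is thus at most $e^{-rm/20}\le n^{-20m}$. If it does not, then
$|\Sc\cap L'|\le q^r\le\lambda$. With probability $1-o(1)$, this bound
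holds for all $H_0\in\Hc$. For a general $H$, take $H_0$ and $\gamma$ from
Lemma \ref{lem:net}. Then $X\mapsto\gamma X$ maps $\Sc(H,0.9)\cap L'$
injectively into $\Sc(H_0,0.95)\cap L'$.

We prove (c). Let $H_0\in\Hc$, $\beta\ge1.1$ and
$r=\lfloor0.08m/\ln q\rfloor\ge0.03m/\ln n$. By (\ref{eq:alpha}),
$q^r\alpha\le\beta^m$. Lemma \ref{lem:moment} and (\ref{eq:mean}) bound the
$r$th moment of $|\Sc(H_0,\beta)\cap L'|$ by $(7n\beta^m)^r$. Markov's
inequality gives
\[
\Pr\big\{|\Sc(H_0,\beta)\cap L'|>7n\,e^{700\ln^2n}\beta^m\big\}
\le e^{-700r\ln^2n}\le n^{-20m}.
\]
With probability $1-o(1)$, this event fails for all $H_0\in\Hc$ and all
of the $O(m\ln n)$ values $\beta_j=1.1(1+1/m)^j\le2q$. Now let $H\in\G$
and $1.1\le\beta\le q$. Choose $\beta_j$ between $(1+1/m)\beta$ and
$(1+1/m)^2\beta$, and use Lemma \ref{lem:net} as before. We obtain
\[
|HL\cap\B(\beta)|\le7n\,e^{700\ln^2n}e^2\beta^m\le\lambda\beta^m .
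\]
If $\beta>q$, then $(p\sigma)^2s_n\le\beta$, and $HL$ is a union of cosets
of $p\sigma H\Lambda$. Lemma \ref{lem:flat}(ii), applied to each coset,
bounds the count by $6n\beta^m$.
\end{IEEEproof}

\section{The shaping}\label{sec:shaping}

Throughout, $b\ge3m$ is an integer and $\varrho=2^{b/m}\ge8$. The letters
$Z$ and $Z'$ denote independent $n\times n$ matrices with independent
$\mathcal{CN}(0,1)$ entries.

\subsection{Equidistribution in the ball}

Let $\Pc$ be the set of normal matrices $P$ with $\|P\|\le n^{-1/4}$ whose
eigenvalues have nonpositive real part. For $P\in\Pc$, put
$\chi_P(X)=\exp\Tr(X^\dagger PX)$, so that $|\chi_P|\le1$. Let
$\overline{\chi}_P$ be the mean of $\chi_P$ over $\B$.

\begin{lemma}\label{lem:fine}
Let $\Xc$ be a translate of $a\Lambda$, where $a^2\le2/t$. Uniformly in
$a$, $\Xc$ and $P\in\Pc$,
\[
\frac{\vol(a\Lambda)}{V}\sum_{X\in\Xc\cap\B}\chi_P(X)
=\overline{\chi}_P+o(1).
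\]
\end{lemma}
\begin{IEEEproof}
Let $w(x)=e^x$ for $x\le0$ and $w(x)=0$ for $x>0$. Fix $\eta>0$. By
\cite{GV}, there are continuous integrable functions $w_-\le w\le w_+$
with $\int(w_+-w_-)\le\eta$, whose Fourier transforms are supported in an
interval $[-\tau_0,\tau_0]$ depending only on $\eta$. Let $\nu_0$ be the
law of $Z$. Let $\nu$ be the measure which gives the mass
$\pi^{-m}\vol(a\Lambda)e^{-\|X\|^2}$ to each $X\in\Xc$.

For $|\tau|\le\tau_0$, the matrix $S=(1-i\tau)I_n-P$ is normal. Its
eigenvalues have real part at least $1$ and modulus at most $\tau_0+2$. The
Fourier transform of $\exp(-\Tr X^\dagger SX)$ is
$\pi^m(\det S)^{-n}\exp(-\pi^2\Tr Y^\dagger S^{-1}Y)$. Poisson summation
therefore gives
\[
\Big|\int e^{i\tau\|X\|^2}\chi_P\,d(\nu-\nu_0)\Big|
\le\sum_{0\ne Y\in\Lambda^*}
\exp\Big(-\frac{\pi^2\|Y\|^2}{a^2(\tau_0+2)^2}\Big)\le e^{-n}.
\]
The last step is Lemma \ref{lem:flat}(i), which applies for large $n$
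because $t/s_n\to\infty$. By Fourier inversion,
\[
\int w_\pm(\|X\|^2-m)\,\chi_P\,d(\nu-\nu_0)=O_\eta(e^{-n}).
\]
Under $\nu_0$, the variable $\|X\|^2$ has a Gamma density bounded by $1/n$.
So the function $(w_+-w_-)(\|X\|^2-m)$ has integral at most $\eta/n$ for
$\nu_0$. By the last display with $P=0$, its integral for $\nu$ is at most
$\eta/n+O_\eta(e^{-n})$. It follows that
\[
\Big|\int w(\|X\|^2-m)\,\chi_P\,d(\nu-\nu_0)\Big|
\le2\eta/n+O_\eta(e^{-n}).
\]
Multiplied by $\omega\le3n$, the left side is exactly the difference to be
estimated. Since $\eta$ is arbitrary, the lemma follows.
\end{IEEEproof}

\begin{prop}\label{prop:equi}
With probability $1-o(1)$, uniformly in $b\ge3m$ and $P\in\Pc$,
\[
2^{-b}\sum_{X\in\Cc_b}\chi_P(X)=\overline{\chi}_P+o(1).
\]
In particular, $|\Cc_b|=(1+o(1))2^b$.
\end{prop}
\begin{IEEEproof}
If $\varrho\ge q$, then $L_b$ is a union of cosets of $a\Lambda$ with
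$a^2=q\sigma^2/\varrho\le2/t$. We average Lemma \ref{lem:fine} over these
cosets.

There remain $O(m\ln n)$ values of $b$. For such a value, let
$a^2=\sigma^2/\varrho$ and $\Xc=a\Lambda\cap\B$. As
$\vol(a\Lambda)=q^{-k}2^{-b}V$, Lemma \ref{lem:fine} gives
\begin{equation}\label{eq:finesum}
q^{-k}2^{-b}\sum_{X\in\Xc}\chi_P(X)=\overline{\chi}_P+o(1),
\qquad q^{-k}|\Xc|\le2^{b+1}.
\end{equation}
By (\ref{eq:alpha}), $\Xc$ has at most $\alpha=0.92^m2^b$ points in each
coset of $ap\Lambda$.

To treat all $P$ at once, we work in the complex Hilbert space
$\bigoplus_{j\ge0}M_n(\CC)^{\otimes j}$. Put
\[
f(X)=\bigoplus_{j\ge0}\frac{(n^{-9/8}XX^\dagger)^{\otimes j}}{\sqrt{j!}},
\qquad
f'(P)=\bigoplus_{j\ge0}\frac{(n^{9/8}P^\dagger)^{\otimes j}}{\sqrt{j!}} .
\]
The Hermitian product of $f(X)$ with $f'(P)$ is $\chi_P(X)$. For $X\in\B$
and $P\in\Pc$, both vectors have squared norm at most $\exp(n^{7/4})$.
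Consider the random vector
\[
\Delta=\sum_{X\in\Xc}\big(\mathbf 1\{X\in L_b\}-q^{-k}\big)f(X).
\]
The at most $\alpha$ terms with $X\in ap\Lambda$ contribute a vector of
norm at most $\alpha\exp(n^{7/4}/2)$. The other terms are centered. Two of
them are independent unless their classes modulo $ap\Lambda$ are
proportional over $\FF_q$. Their sum therefore has mean square norm at most
\[
q^{-k}|\Xc|\cdot q\alpha\cdot\exp(n^{7/4})
\le2q\cdot0.92^m\,4^b\exp(n^{7/4}).
\]
Thus $\EE\|\Delta\|\le2^be^{-m/30}$. With probability $1-o(1)$, we have
$\|\Delta\|\le2^be^{-m/40}$ for all the remaining values of $b$. The
product of $\Delta$ with $f'(P)$ is then $o(2^b)$ for all $P\in\Pc$, and
we conclude by (\ref{eq:finesum}).
\end{IEEEproof}

From now on, we fix for each large $n$ a lattice $L$ of volume $V$ which
satisfies Theorem \ref{thm:spectrum} and Proposition \ref{prop:equi}.

\subsection{The effective noise}

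Let $X$ be uniform on $\Cc_b$ and independent of $Z$. For a Hermitian
matrix $0\le A\le I_n$, put
\begin{equation}\label{eq:noise}
N=-A^{1/2}X+(I_n-A)^{1/2}Z .
\end{equation}
Let $N_0$ be the same expression with $Z'$ in place of $X$. It has
independent $\mathcal{CN}(0,1)$ entries. We need a precise estimate for
the norm of $N$, and a rough one for its large deviations.

\begin{lemma}\label{lem:clt}
Let $a=\frac1n\Tr A$. The L\'evy distance between the law of
$(\|N\|^2-m)/n$ and the normal law $\mathcal N(0,1-a^2)$ is $o(1)$,
uniformly in $b$ and $A$.
\end{lemma}
\begin{IEEEproof}
By compactness, it is enough to prove weak convergence along sequences
$(n,b,A)$ for which $a$ converges. Fix $\theta\in\RR$ and put
$S=I_n-i\frac\theta n(I_n-A)$. Integration over $Z$ gives
\[
\EE\big[e^{i\theta\|N\|^2/n}\,\big|\,X\big]=(\det S)^{-n}\chi_P(X),
\qquad P=i\tfrac\theta nAS^{-1}.
\]
Here $|\det S|\ge1$. The matrix $P$ is normal, its eigenvalues have
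nonpositive real part, and $\|P\|\le|\theta|n^{-1/2}$, so $P\in\Pc$ for
large $n$. By Proposition \ref{prop:equi} and the continuity theorem, we
may take $X$ uniform on $\B$ instead.

Write then $X=\xi Z'$, where $\xi=\|X\|/\|Z'\|$. Since
$\|X\|^2=m+O_P(1)$, we have
\[
2(\xi-1)=-\frac{\|Z'\|^2-m}{m}+O_P(1/m)=O_P(1/n).
\]
Moreover $N=N_0-(\xi-1)A^{1/2}Z'$ and
$\langle N_0,A^{1/2}Z'\rangle=-am+O_P(n)$. Expanding the square gives
\[
\|N\|^2-m=(\|N_0\|^2-m)-a(\|Z'\|^2-m)+O_P(1).
\]
In an eigenbasis of $A$, with eigenvalues $a_1,\ldots,a_n$, the main part
is a sum of $m$ independent centered terms with bounded third moments. The
terms of row $j$ have variance $1-2aa_j+a^2$, so the total variance is
$m(1-a^2)$. The central limit theorem completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:dom}
Let $\kappa=12n\lambda$. For every $D\in M_n(\CC)$,
\[
\EE\,e^{\langle N,D\rangle}\le\kappa\,e^{\|D\|^2/4},\qquad
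\EE\,e^{-\|N-D\|^2}\le\kappa\,2^{-m}e^{-\|D\|^2/2}.
\]
\end{lemma}
\begin{IEEEproof}
For $N_0$, both hold with equality and without the factor $\kappa$. After
conditioning on $Z$, it thus suffices to show that
$\EE\,\phi(X)\le\kappa\,\EE\,\phi(Z')$ for
\[
\phi(X)=\exp\big(-\Tr X^\dagger PX+\langle X,D'\rangle\big),\qquad
0\le P\le I_n,\quad D'\in M_n(\CC).
\]
Bound the indicator of $\B$ by $e^{m-\|X\|^2}$. The function
$e^{-\|X\|^2}\phi(X)$ is a shifted Gaussian with matrix $I_n+P\le2I_n$.
Poisson summation gives
\begin{equation}\label{eq:dom}
\sum_{X\in\Cc_b}\phi(X)\le\frac{(\pi e)^m}{\vol(L_b)}\,\Theta\;\EE\,\phi(Z')
=2^b\omega\,\Theta\;\EE\,\phi(Z'),\qquad
\Theta=\sum_{Y\in L_b^*}e^{-\pi^2\|Y\|^2/2}.
\end{equation}
By Poisson summation again, $\sum_{X\in L_b}e^{-2\|X\|^2}=\mu\Theta$, where
\[
\mu=\frac{(\pi/2)^m}{\vol(L_b)}=\frac{2^bm!}{(2m)^m}
=\omega\Big(\frac{\varrho}{2e}\Big)^m\ge1.1^m .
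\]
The last inequality uses $\varrho\ge8$. By Theorem \ref{thm:spectrum}(c),
the number of $X\in L_b$ with $\|X\|^2\le x$ is at most
$\lambda(2^b(x/m)^m+1.1^m)$. Integrating against $2e^{-2x}dx$ gives
$\mu\Theta\le\lambda(\mu+1.1^m)$, whence $\Theta\le2\lambda$. It remains
to divide (\ref{eq:dom}) by $|\Cc_b|\ge2^{b-1}$.
\end{IEEEproof}

\section{The error probability}\label{sec:error}

\subsection{Proof of Theorem \ref{thm:main}}

The claims on the determinant and on $|\Cc_b|$ are Theorem
\ref{thm:spectrum}(a) and Proposition \ref{prop:equi}. Fix $b$ and $H$, and
put $g=I(H)-R$. If $g<-n/100$, the required bound is trivial as soon as
$\delta_n\ge Q(n/100)$. We thus assume $g\ge-n/100$.

Let $B=(I_n+H^\dagger H)^{1/2}$ and $A=B^{-2}$. Completing the square, we
see that the decoder minimizes $\|B^{-1}H^\dagger Y-BX'\|$. The difference
\[
B^{-1}H^\dagger Y-BX=-B^{-1}X+B^{-1}H^\dagger W
\]
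has the law of $N$ in (\ref{eq:noise}), because
$B^{-1}H^\dagger HB^{-1}=I_n-A$. An error requires a nonzero $D\in BL_b$
with $\|N-D\|\le\|N\|$. With $x_0=m+ng-\sqrt n$, we get
\begin{equation}\label{eq:union}
P_e(b,H)\le\Pr\{\|N\|^2>x_0\}+\sum_{0\ne D\in BL_b}\pi(D),\qquad
\pi(D)=\Pr\{\|N-D\|^2\le\|N\|^2\le x_0\}.
\end{equation}
By Lemma \ref{lem:clt}, the first term is at most
$Q\big((g-o(1))/\sqrt{v(H)}\big)+o(1)$, uniformly. It remains to show that
the sum is uniformly $o(1)$.

The event in $\pi(D)$ implies both $\langle N,D\rangle\ge\|D\|^2/2$ and
$\|N-D\|^2\le x_0$. Lemma \ref{lem:dom} and Markov's inequality give
\begin{equation}\label{eq:pair}
\pi(D)\le\kappa\,e^{-\|D\|^2/4},\qquad
\pi(D)\le\kappa\,e^{x_0}2^{-m}e^{-\|D\|^2/2}.
\end{equation}
We have $BL_b=e^{g/2n}H_1L$ for some $H_1\in\G$. Write $D=e^{g/2n}D_1$
with $D_1\in H_1L$, and note that $e^{g/n}\ge0.99$. We apply Theorem
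\ref{thm:spectrum} to $H_1$ in three ranges.

\begin{itemize}
\item If $D_1\in\B(0.9)$, we use the first bound in (\ref{eq:pair}). By (a)
and (b), these terms contribute at most $\kappa\lambda e^{-n/5t}$.
\item If $D_1\in\B(1.1)\setminus\B(0.9)$, we use the same bound. By (c),
these terms contribute at most
$\kappa\lambda\,1.1^me^{-0.22m}\le\kappa\lambda e^{-m/10}$.
\item For the other terms we use the second bound. By (c), at most
$\lambda e^{-ng}(x/m)^m$ of them have $\|D\|^2\le x$. Integrating against
$\frac12e^{-x/2}dx$, we see that they contribute at most
\[
\kappa\,e^{x_0}2^{-m}\cdot\lambda e^{-ng}\frac{2^mm!}{m^m}
=\kappa\lambda\omega\,e^{-\sqrt n}.
\]
\end{itemize}
Since $\ln(\kappa\lambda\omega)=O(\ln^2n)$, all three contributions tend
to zero, uniformly in $b$ and $H$. This proves Theorem \ref{thm:main}.

\begin{remark}\rm
For a fixed $n$, the same codes are approximately universal in the sense
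of \cite{TV}. Indeed $\|N\|\le n+\|Z\|$, so Theorem \ref{thm:spectrum}(a)
gives
\[
P_e(b,H)\le\Pr\big\{n+\|Z\|\ge\tfrac12e^{g/2n}\sqrt{n/t}\big\}.
\]
This decays doubly exponentially in $g$, uniformly in $b$ and $H$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:optimal}}

The matrix $H=\sqrt{e^c-1}\,I_n$ has $I(H)=nc$. It gives $2m$ uses of the
real AWGN channel with capacity $c/2$ and dispersion $(1-e^{-2c})/2$. By
the second-order converse for that channel \cite{Hayashi,PPV}, a codebook
in $\B$ with average error probability at most $\epsilon$ has
\[
\ln|\Cc|\le mc-\sqrt{m(1-e^{-2c})}\,Q^{-1}(\epsilon)+o(\sqrt m).
\]
Dividing by $n$ gives the upper bound.

Conversely, fix $\eta>0$ and take the largest $b$ with
$R\le nc-\sqrt{1-e^{-2c}}\,Q^{-1}(\epsilon)-\eta$. Then $b\ge3m$ for large
$n$. If $I(H)\ge nc+Q^{-1}(\epsilon)$, we use $v(H)<1$. If
$nc\le I(H)<nc+Q^{-1}(\epsilon)$, then (\ref{eq:v}) gives
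$v(H)\le1-e^{-2c}+o(1)$. In both cases, Theorem \ref{thm:main} gives
$P_e(b,H)\le Q(Q^{-1}(\epsilon)+\eta/2)+o(1)<\epsilon$ for large $n$. We
conclude by letting $\eta$ tend to zero slowly.

\section{Necessity of the constraints}\label{sec:necessity}

Our codes keep the delay and the non-vanishing determinant of the perfect
codes, but not their cubic shaping. Each of these choices is forced.

\begin{prop}
Let $\Gamma$ be a lattice of full rank in the space of $n\times T$ complex
matrices, used with spherical shaping and any decoder. Suppose that for
some $g$, at all large rates $R$, the error probability is at most $1/4$ on
every channel with $I(H)\ge R+g$. Then $T\ge n$. If $T=n$, then $\Gamma$
has a non-vanishing determinant. If moreover $\Gamma$ is cubic, then
$g\ge n\ln\ln n-O(n)$.
\end{prop}
\begin{IEEEproof}
Fix a nonzero $X_0\in\Gamma$. Before scaling, the codebook is the
intersection of $\Gamma$ with a ball. As the rate grows, the proportion of
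codewords $X$ for which $X+X_0$ is also a codeword tends to $1$.

If $T<n$, there is a nonzero row vector $h$ with $hX_0=0$. Its multiples
are channels of arbitrarily large mutual information which do not
distinguish $X$ from $X+X_0$. The error probability is then at least
$1/2-o(1)$ as $R\to\infty$.

Let $T=n$ and normalize $\vol(\Gamma)=V$. For $H_1\in\G$, the channel
$H=e^{(R+g)/2n}H_1$ has $I(H)\ge R+g$, and the received lattice is
$e^{g/2n}H_1\Gamma$ at every rate. The infimum of $\|H_1X_0\|^2$ over $\G$
is $n|\det X_0|^{2/n}$. If this can be made arbitrarily small, then $X$ and
$X+X_0$ can be made arbitrarily close at the receiver. The error
probability again exceeds $1/4$.

Finally, let $\Gamma$ be cubic and take $H_1=I_n$. The received lattice is
cubic of side $d$, where $d^2=e^{g/n}V^{1/m}\le\pi e^{1+g/n}$. As
$R\to\infty$, the maximum likelihood error probability tends to
$1-(1-2Q(d/\sqrt2))^{2m}$. For this to be at most $1/4$, $d^2$ must be at
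least a constant times $\ln n$.
\end{IEEEproof}

Giving up cubic shaping also improves the coding gain. At unit volume, a
cubic lattice contains a matrix of norm $1$, so the minimum of
$|\det X|^2$ is at most $n^{-n}$. For the lattices of Theorem
\ref{thm:main}, scaled to unit volume, it is at least
$(\pi e\ln^3n)^{-n}$.

\section{Conclusion}

We have shown that a single $n\times n$ lattice with non-vanishing
determinant serves all channels, at all rates of at least three bits per
antenna, with a total gap that does not grow with $n$. In the worst case,
this gap is asymptotically the one which the AWGN channel alone imposes on
any code of the same length. The constants in our proof are large.
Explicit lattices with this property, efficient decoders, and useful
bounds for small $n$ remain to be found.

\appendices

\section{Hermitian Bundles: Basic Definitions}\label{app:bundles}

Let $E$ be a number field containing $F=\QQ(i)$, and let $d=[E:F]$. A {\em
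Hermitian bundle} over $E$ is a finitely generated projective
$\Oc_E$--module $\Ec$, with a Hermitian norm on $\Ec\otimes_\tau\CC$ for
each of the $d$ embeddings $\tau:E\to\CC$ which fix $F$. It is a lattice of
$\ZZ$--rank $2d\rk\Ec$ in the orthogonal sum of these spaces. The basic
example is $\Oc_E$ with the usual absolute values. Submodules carry the
induced norms, and $\Hom(\Ec,\Fc)$ carries the Hilbert--Schmidt norms. The
{\em height} of $\Ec\ne0$ is
\begin{equation}\label{eq:height}
h(\Ec)=\frac{\ln\vol(\Ec)}{2d\rk\Ec}-\frac{\ln\vol(\Oc_E)}{2d}.
\end{equation}
It is the opposite of the normalized Arakelov slope. The following
properties are standard \cite{Grayson,BC}.
\begin{enumerate}
\item[(H1)] The height is unchanged by a finite extension of $E$.
\item[(H2)] $h(\Hom(\Ec,\Fc))=h(\Fc)-h(\Ec)$.
\item[(H3)] If $5\Fc\subseteq\Ec\subseteq\Fc$, then
$h(\Ec)\le h(\Fc)+\ln5$.
\item[(H4)] On $E$--subspaces $U$ of $\Ec\otimes E$, the function
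$\dim_EU\cdot h(\Ec\cap U)$ is submodular. Only finitely many $U$ have
$h(\Ec\cap U)$ below a given bound.
\end{enumerate}

\section{Proof of Lemma \ref{lem:Ksub}}\label{app:proof}

Let $\Vc$ be the module $\Lambda$ over $\ZZ[i]$, with the norm
$X\mapsto\|HX\|$. By (\ref{eq:disc}),
\[
h(\Vc)=\frac{\varphi(\A)}{2m}=\frac{n-1}{2n}\ln5 .
\]
For an extension $E$ of $F$, write $\Vc_E=\Vc\otimes_{\ZZ[i]}\Oc_E$.

We first claim that every nonzero right ideal $\mathfrak r$ of
$\A\otimes_FK$ satisfies
\begin{equation}\label{eq:ideal}
h(\Vc_K\cap\mathfrak r)\ge h(\Vc).
\end{equation}
Let $E$ be the Galois closure of $K/F$. Among the nonzero right ideals of
$\A\otimes_FE$, consider those whose intersection with $\Vc_E$ has least
height. Right ideals are closed under sums and intersections, so by (H4)
there is a largest such ideal. The group $\Gal(E/F)$ acts on $\Vc_E$ by
isometries, since it only permutes the embeddings, and it permutes the
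right ideals. The largest minimizer is therefore Galois stable, and comes
from a nonzero right ideal of $\A$. As $\A$ is a division algebra, this
ideal is $\A$. The least height is thus $h(\Vc_E)$, and (\ref{eq:ideal})
follows from (H1).

We now view $\Lambda$ as a right $\Oc_K$--module of rank $n$. By
(\ref{eq:u}), an element of $K$ multiplies the $j$th column of a matrix by
its image under the embedding $\tau_j:u\mapsto5^{1/n}\zeta^{j-1}$. So
$\Lambda\otimes_{\tau_j}\CC$ is the space $\CC^n$ of $j$th columns. Let
$\Ec_H$ be the bundle over $K$ given by the norm $x\mapsto\|Hx\|$ on each
column, and let $\Ec_0$ be the one given by the usual norm. Their
underlying lattices are $H\Lambda$ and $\Lambda$. Since $|\det H|=1$, we
have $h(\Ec_H)=h(\Ec_0)$.

Left multiplication identifies the algebra $\A\otimes_FK$ with
$\End_K(\A)$, and maps $\Vc_K$ into $\Hom(\Ec_0,\Ec_H)$. This map is an
isometry, because at each $\tau_j$ the Hilbert--Schmidt norm of
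$x\mapsto Xx$ is $\|HX\|$. An $\Oc_K$--endomorphism of $\Lambda$ has
integral trace pairing with $\Vc_K$, so it lies in
$\Lambda^\#\otimes\Oc_K$. By (\ref{eq:disc}),
\begin{equation}\label{eq:sandwich}
5\Hom(\Ec_0,\Ec_H)\subseteq\Vc_K\subseteq\Hom(\Ec_0,\Ec_H).
\end{equation}

Let $U\ne0$ satisfy $UK=U$, and let $\Mc=\Lambda\cap U\subseteq\Ec_H$. The
$K$--endomorphisms of $\A$ with image in $U$ form a right ideal
$\mathfrak r$. Put $\Ic=\Vc_K\cap\mathfrak r$. By (\ref{eq:sandwich}),
$5\Hom(\Ec_0,\Mc)\subseteq\Ic\subseteq\Hom(\Ec_0,\Mc)$. Then
(\ref{eq:ideal}), (H3) and (H2) give
\[
h(\Vc)\le h(\Ic)\le h(\Mc)-h(\Ec_H)+\ln5 .
\]
By (\ref{eq:height}),
$h(\Mc)-h(\Ec_H)=\varphi(U)/\dim U-\varphi(\A)/2m$. Therefore
\[
\frac{\varphi(U)}{\dim U}\ge2h(\Vc)-\ln5=-\frac{\ln5}{n},
\]
which is the statement of the lemma.

\end{document}
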